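\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb, fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\orank}{\mathring{\rho}}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On-line vertex ranking of grids and minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A ranking of a graph labels its vertices with positive integers so that each connected subgraph has exactly one vertex of largest label. The fewest labels that suffice is the ranking number, or tree-depth. In the on-line problem the vertices arrive one by one and must be labeled on arrival. We prove that the $N\times N$ grid, whose ranking number is $\Theta(N)$, has on-line ranking number $\Theta(N^2)$. Thus, even when the grid is known in advance, giving every vertex its own label is optimal up to a constant factor. The same holds for grids of higher dimension and for hypercubes. We also prove a dichotomy for unknown $n$-vertex graphs of bounded degree from a minor-closed class. If the class contains all trees, then $n/4$ labels can be forced with maximum degree $3$. Otherwise $O(n^a)$ labels suffice for some $a<1$.
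\end{abstract}
\maketitle

\section{Introduction}
Graphs with small separators can be ranked with few labels: give a separator the highest labels and recurse on the remaining components. We ask how much of this saving survives when the labels must be chosen on-line.
\begin{definition}
A ranking of a graph $G$ is a function $f:V(G)\to\{1,2,\ldots\}$ such that every connected subgraph has a unique vertex of largest label, called its top. The ranking number $\rho(G)$ is the least possible value of the largest label in a ranking of $G$.
\end{definition}
It is equivalent to impose the condition only on paths. Rankings go back to Iyer, Ratliff, and Vijayan \cite{IRV}, and $\rho$ coincides with the tree-depth of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}. Rankings model parallel assembly and parallel elimination in sparse linear systems, where grids are a basic example. The $N\times N$ grid has ranking number $\Theta(N)$; see \cite{BCLMZ}.

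\subsection{The on-line ranking game}
On-line ranking is due to Tuza and Voigt, and we use McDonald's formulation \cite{M}. Two players, Presenter and Ranker, know a class $\mathcal G$ of graphs. Presenter reveals vertices one at a time, each with its edges to earlier vertices. The revealed graph must always be isomorphic to an induced subgraph of a member of $\mathcal G$, but Presenter does not name an embedding. Ranker labels each vertex immediately and permanently, and must maintain a ranking. The \emph{on-line ranking number} $\orank(\mathcal G)$ is the least $r$ such that Ranker has a strategy that never uses a label above $r$. We write $\orank(G)$ for $\orank(\{G\})$ and $|G|$ for $|V(G)|$, so that $\rho(G)\le\orank(G)\le|G|$.

Schiermeyer, Tuza, and Voigt \cite{STV} characterized the graphs with $\orank\le3$. For paths, Bruoth and Hor\v{n}\'ak \cite{BH1,BH2} proved $1.619\log_2n-1<\orank(P_n)\le2\lfloor\log_2n\rfloor+1$. Semani\v{s}in and Sot\'ak \cite{SS} treated complete multipartite graphs and showed that $\orank/\rho$ is unbounded. Borowiecki and Dereniowski \cite{BD} studied split graphs.

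The closest work to ours is \cite{M}. For fixed $k\ge3$, McDonald showed that the largest tree of maximum degree $k$ and given diameter has on-line ranking number between $\Omega(n^{1/2})$ and $O(n^{2/3})$, where $n$ is its order. He conjectured that there are constants $a<1$ and $b$ with $\orank(T)\le b(kn)^a$ for every $n$-vertex tree $T$ of maximum degree $k$. The degree must appear in such a bound, since subdivided stars need more than $n/2$ labels. We know of no earlier linear lower bound for graphs of bounded degree, and of no nontrivial on-line bound for square grids.

\subsection{Our Results}
In Section \ref{sec:grids} we determine the order of the on-line ranking number of grids. Here $\cart$ denotes the Cartesian product.
\begin{theorem}\label{grid}
For every $\delta>0$ there is $c>0$ such that if $\ell^{\delta}\le w\le\ell$, then
\[cw\ell\le\orank(P_w\cart P_\ell)\le w\ell.\]
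\end{theorem}
For comparison, repeatedly removing a middle column gives $\rho(P_w\cart P_\ell)\le w\lceil\log_2(\ell+1)\rceil$. Hence for every $\delta>0$ there are $n$-vertex planar graphs of maximum degree $4$ with $\rho=O(n^\delta)$ and $\orank=\Omega(n)$.
\begin{corollary}\label{cube}
For fixed $d\ge2$, the $d$-dimensional grid of side $N$ has on-line ranking number $\Theta(N^d)$. The $d$-dimensional hypercube has on-line ranking number $\Theta(2^d)$.
\end{corollary}
We expect that much narrower grids behave in the same way.
\begin{conjecture}
There is a constant $C$ such that $\orank(P_w\cart P_\ell)=\Theta(w\ell)$ for $(\log\ell)^C\le w\le\ell$.
\end{conjecture}
In Section \ref{sec:classes} we find all minor-closed classes on which a single strategy achieves a bound of the form McDonald proposed. Let $\mathcal C_{n,k}$ consist of the graphs in $\mathcal C$ with at most $n$ vertices and maximum degree at most $k$.
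\begin{theorem}\label{dichotomy}
Let $\mathcal C$ be a minor-closed class of graphs.
\begin{enumerate}
\item[(a)] If $\mathcal C$ contains every tree, then $\orank(\mathcal C_{n,k})\ge n/4$ for all $n\ge1$ and $k\ge3$.
\item[(b)] Otherwise there are constants $a<1$ and $b$ such that $\orank(\mathcal C_{n,k})\le b(kn)^a$ for all $n,k\ge1$.
\end{enumerate}
\end{theorem}
Part (b) gives McDonald's bound for every class of bounded pathwidth. It also shows that Theorem \ref{grid} fails for fixed $w$. Part (a) does not refute his conjecture, which concerns one tree shown to Ranker in advance, but it shows that this advance knowledge is indispensable. Even with such knowledge, the conjectured bound does not extend from trees to treewidth $2$.
\begin{proposition}\label{sp}
For infinitely many $n$ there is an $n$-vertex graph $G$ of treewidth $2$ and maximum degree $3$ with $\orank(G)=\Omega(n/\log^2n)$.
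\end{proposition}

\section{The on-line ranking number of grids}\label{sec:grids}
Presenter will reveal a long cycle and repeatedly bypass its top with a chord. Each bypassed top has a different label. The chords fold the cycle into the outline of a tree, and the difficulty is that this outline must fit into the grid. We first show that a bounded average number of extra chords per top keeps the large branchings of the tree far apart. We then draw every such tree in linear area with edges of bounded length.

\subsection{A strategy for Presenter}
All our lower bounds use the following observation, which is implicit in \cite[Theorem 2.1]{M}.
\begin{lemma}\label{tops}
In a ranking, if connected subgraphs have a common vertex and distinct tops, then their tops have distinct labels.
\end{lemma}
\begin{proof}
The union of any two of the subgraphs is connected, so it has only one vertex of largest label.
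\end{proof}
Join $2m$ points of a circle in pairs by noncrossing chords. The regions of the disk are the vertices of a plane tree $T$ with one edge for each chord. Conversely, $T$ determines the diagram: thicken $T$ to a disk and draw one chord across each edge. For $K\ge2$, let $H_K(T)$ be the graph obtained by replacing each of the $2m$ arcs and $m$ chords with a path of length $K$.
\begin{definition}
Let $0<\alpha<1$. A tree $T$ is $\alpha$-sparse if, for every real $t\ge1$ and every subtree $Q$ of diameter less than $t^\alpha$, at most four components of $T-V(Q)$ have $t$ or more vertices.
\end{definition}
Taking $t=1$ shows that such a tree has maximum degree at most $4$.
\begin{theorem}\label{fold}
For $0<\alpha<1$ there is $c_\alpha>0$ with the following property. Let $m\ge1$ and $K\ge2$. If $G$ has an induced copy of $H_K(T)$ for every $\alpha$-sparse plane tree $T$ with $m$ edges, then $\orank(G)\ge c_\alpha m$.
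\end{theorem}
Presenter begins with a cycle of length $2mK$, on which every $K$th vertex is a \emph{port}. A \emph{chord} is a new path of length $K$ between two ports, and a port is \emph{free} until it receives a chord. The free ports cut the cycle into \emph{gaps}. The \emph{distance} between two gaps is the least number of free ports passed in going around the cycle from one to the other.

To \emph{fold} a gap $X$ is to present a chord between the two free ports bounding $X$. This merges $X$ with its two neighboring gaps. Each gap carries a rooted tree whose edges correspond to the chords inside it. Initially this tree is a single vertex. When $X$ is folded, we identify the roots of its two neighbors and make the root of $X$ a child of the resulting root. In the $m$th and last fold the two neighbors coincide, and we obtain the tree $T$ of the completed diagram.

We also maintain a cycle through all free ports, called the \emph{rim}. Initially it is the original cycle. The free ports divide the rim into paths, called \emph{sections}, one for each gap. Folding $X$ replaces the section of $X$ with the new chord.

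We count a vertex among its own descendants. A vertex is a \emph{$t$-fork} if two of its children have at least $t$ descendants each, and a \emph{fork} is a $1$-fork. A position is \emph{stable} if the following hold for every real $t\ge1$.
\begin{enumerate}
\item[(S1)] Every $t$-fork in the tree of a gap has depth at least $t^\alpha$.
\item[(S2)] Distinct gaps with at least $t$ chords each are at distance at least $t^\alpha$.
\end{enumerate}
The initial position is stable. In a stable position every root has at most one child, by (S1).
\begin{algorithm}\label{presenter}
Present the cycle. While free ports remain, take the following turn. Choose a gap $X_0$ whose section contains the top of the rim. Fold $X_0$ to obtain $X_1$, fold $X_1$ to obtain $X_2$, and so on. End the turn as soon as no free port remains, or at least two folds have been made in this turn and the position is stable.
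\end{algorithm}
Fix a turn, and let $v_i$ be the root of $X_i$. The $i$th fold absorbs the gaps $A_i$ and $B_i$ that lay $i$ places to the left and right of $X_0$ when the turn began. The children of $v_i$ are $v_{i-1}$ and at most one vertex from each of $A_i$ and $B_i$. A child coming from $A_i$ has as many descendants as $A_i$ has chords, and likewise for $B_i$. Since (S1) held when the turn began,
\begin{equation}\label{near}
\text{every $t$-fork of depth less than $t^\alpha$ in the tree of $X_j$ is one of $v_1,\ldots,v_j$.}
\end{equation}
\begin{lemma}\label{sparse}
The final tree $T$ is $\alpha$-sparse.
\end{lemma}
\begin{proof}
Let $Q$ be a subtree of diameter less than $t^\alpha$. At most one component of $T-V(Q)$ contains the root. Let $u_1,\ldots,u_h$ be the roots of the other components with at least $t$ vertices. We show that $h\le3$.

Suppose $h\ge2$, and let $v$ be the lowest common ancestor of the $u_i$. Then $v$ is a fork lying in $Q$. As roots in stable positions are not forks, the subtree rooted at $v$ is the tree of some $X_j$ with $j\ge1$ in some turn. The paths from $v=v_j$ to the $u_i$ diverge only at $t$-forks in $Q$. By \eqref{near}, these are vertices $v_i$ with $i\ge1$ and $j-t^\alpha<i\le j$. By (S2) at the start of the turn, at most one $A_i$ and at most one $B_i$ in this range have $t$ or more chords. Thus at most two branches leave the path $v_j,v_{j-1},\ldots$ at these forks, and $h\le3$.
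\end{proof}
\begin{lemma}\label{turns}
The number $\tau$ of turns is at least $c_\alpha m$, where $c_\alpha=((1-\alpha)/5)^{1/(1-\alpha)}$.
\end{lemma}
\begin{proof}
Suppose $X_i$ is folded, where $i\ge2$, so that the position is not stable. We claim that for some $t$ the same turn creates a $t$-fork $v_j$ with $|i-j|<t^\alpha$.

If (S1) fails, then it fails in $X_i$, and the claim follows from \eqref{near}. Otherwise two gaps $Y$ and $Z$ violate (S2) for some $t$. As the turn began in a stable position, either one of them is $X_i$, or a shortest route between them passes through $X_i$. Both are therefore at distance less than $t^\alpha$ from $X_i$. The gaps containing $Y$ and $Z$ continue to violate (S2) until they merge. So the turn lasts until they merge into some $X_j$, and $0<j-i<t^\alpha$. Each of the two gives $v_j$ a child with at least $t$ descendants. This proves the claim, and we charge the fold of $X_i$ to $v_j$.

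For a fork $v$, let $\lambda(v)$ be the largest $t$ for which $v$ is a $t$-fork. Then $v$ receives at most $3\lambda(v)^\alpha$ charges. Every childless vertex of $T$ is $v_0$ in some turn, so there are fewer than $\tau$ forks.

The vertices with at least $t$ descendants form a rooted subtree whose branching vertices are the $t$-forks. The leaves of this subtree outnumber its branching vertices and have disjoint sets of descendants in $T$. Hence there are at most $m/t$ $t$-forks, and the $i$th largest value of $\lambda$ is at most $m/i$. Counting folds and using $\tau\le m$, we obtain
\[m\le2\tau+3\sum_{i=1}^{\tau}(m/i)^\alpha\le\frac{5}{1-\alpha}\,m^\alpha\tau^{1-\alpha}.\qedhere\]
\end{proof}
\begin{proof}[Proof of Theorem \ref{fold}]
Whatever Ranker does, Algorithm \ref{presenter} ends with $H_K(T)$ for an $\alpha$-sparse tree $T$, by Lemma \ref{sparse}. Every earlier graph is an induced subgraph of this one, so all of Presenter's moves are legal on $G$.

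Consider the rims at the starts of the $\tau$ turns. They all contain the ports that are free when the last turn begins. In each turn before the last, the first fold removes the interior of the section of $X_0$ from the rim, and the second fold removes its ends. Removed vertices never return. The $\tau$ rims thus have distinct tops, and Lemmas \ref{tops} and \ref{turns} complete the proof.
\end{proof}

\subsection{Drawing sparse trees}
A \emph{lattice drawing} of a plane graph is a crossing-free drawing with vertices in $\mathbb Z^2$ and edges along lattice paths that preserves the cyclic order at each vertex. Valiant \cite{V} laid out trees of maximum degree $4$ in linear area by recursive splitting, and Dolev, Leighton, and Trickey \cite{DLT} did so for outerplanar graphs. Those layouts use long edges. We need short ones, because Presenter fixes all lengths before knowing the tree. We also split recursively, but we build the long connections out of the tree itself.

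Fix $0<\eps\le1/5$, and put $\alpha=1-\eps/4$. Implied constants in this subsection depend only on $\eps$.
\begin{theorem}\label{draw}
There is a constant $C$ with the following property. Let $T$ be an $\alpha$-sparse plane tree, and let $L,W$ be positive reals with $LW\ge|T|$ and $L,W\ge(LW)^\eps$. Then $T$ has a lattice drawing in $[0,CL]\times[0,CW]$ in which every edge has length at most $C$.
\end{theorem}
An \emph{exit} of a subtree of $T$ is an edge with exactly one end in it. The exits have a cyclic order around the subtree. A \emph{piece} is a subtree with at most four exits. An edge $e$ is \emph{$t$-central} if both components of $T-e$ have at least $t$ vertices. The distance between two edges or subtrees is the least distance between their vertices.

A \emph{box} is an axis-parallel rectangle with real coordinates, and its \emph{gates} are the midpoints of its sides. A \emph{placement} of a piece consists of a box and an injection from the exits to the gates that preserves cyclic order. To \emph{refine} a placement of $R$ is to partition $V(R)$ into pieces and place them in sub-boxes with disjoint interiors, subject to two conditions. Each exit of $R$ keeps its gate, and each edge between two new pieces is assigned the same point in both of their placements.
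\begin{definition}
Put $\gamma=\eps^4$. A placement of $R$ in a box of area $A\ge1$ is good if
\begin{enumerate}
\item[(G1)] both sides of the box have length at least $A^\eps$,
\item[(G2)] $|R|\le A(1+A^{-\gamma})$, and
\item[(G3)] the exits of $R$ are $A^\alpha$-central and pairwise at distance at least $A^{\alpha^2}$.
\end{enumerate}
\end{definition}
Condition (G2) lets smaller boxes be slightly fuller, which will leave room for the connections.

Fix a good placement of $R$ with sufficiently large area $A$, and set
\[t=A^\alpha,\qquad d=t^\alpha,\qquad r=\lfloor d/100\rfloor,\qquad \eta=10^{-4}.\]
Root $T$ at a centroid. Let $S$ be the subtree induced by the root and all vertices with at least $t$ descendants. The edges of $S$ are exactly the $t$-central edges, and each component of $T-V(S)$ has fewer than $t$ vertices. For a subtree $Q$ of $S$, let $Q^+$ be $Q$ together with all components of $T-V(S)$ attached to it. By (G3), $R=(R\cap S)^+$.
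\begin{lemma}\label{small}
If a subtree $Q$ of $S$ has diameter less than $d$, then $Q^+$ is a piece and $|Q^+|=O(t)$.
\end{lemma}
\begin{proof}
The exits of $Q^+$ are the edges of $S$ leaving $Q$. They are $t$-central, so by sparsity there are at most four. The same argument, applied to $Q$ minus its leaves, shows that $Q$ has at most four leaves. Thus $Q$ is a union of at most four paths, each with at most $2d$ vertices.

For $1\le u<t$, split such a path into at most $3d/u^\alpha$ subpaths of diameter less than $u^\alpha$. At most four components of $T-V(S)$ with $u$ or more vertices are attached to each subpath. So the components with order in $[u,2u)$ contribute $O(du^{1-\alpha})$ vertices. Summing over $u=1,2,4,\ldots$ gives $|Q^+|=O(dt^{1-\alpha})=O(t)$.
\end{proof}
A \emph{cable} is a path in $R\cap S$ with $r$ vertices, all of degree $2$ in $S$.
\begin{lemma}\label{split}
There is a family of disjoint cables, of size bounded by an absolute constant, such that deleting $Z^+$ from $R$ for each cable $Z$ in the family leaves components with the following properties.
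\begin{enumerate}
\item[(i)] Each cable joins two components.
\item[(ii)] Each component is a piece with at most $\eta A$ vertices, whose exits lie in $S$ and are pairwise at distance at least $r$.
\item[(iii)] A component incident with an exit of $R$ is incident with only one, and has $O(t)$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a maximal family of cables at distance at least $2r$ from one another and from the exits of $R$. Deleting them from $R\cap S$ leaves subtrees, which we call \emph{knots}.

Every knot has diameter less than $d$. Otherwise it contains a path $P$ with $\lceil d\rceil$ vertices. At most four edges of $S$ leave $P$. So the interior of $P$ contains a subpath with at least $(d-6)/5\ge5r$ vertices, all of degree $2$ in $S$. The middle $r$ vertices of this subpath form a cable that could be added to the family, a contradiction.

By Lemma \ref{small}, $Q^+$ is a piece with $O(t)$ vertices for every knot $Q$. By (G3), it is incident with at most one exit of $R$.

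The knots and cables are the vertices and edges of a tree $F$. Root $F$, and give each knot $Q$ weight $|Q^+|$, plus $|Z^+|$ if it has a cable $Z$ to its parent. The total weight is $|R|\le2A$. Repeatedly mark a lowest knot whose remaining subtree has weight more than $\eta A$, and set that subtree aside. This marks at most $2/\eta$ knots. Mark also the knots incident with exits of $R$. Finally, mark the vertices of degree at least $3$ in the smallest subtree of $F$ containing the marks so far.

The number of marks is bounded. Each component of $F$ minus the marked knots has weight at most $\eta A$ and at most two edges to marked knots. Now retain only the cables incident with marked knots. The resulting components are pieces of the required sizes. Distinct exits of a component come from distinct cables, or from a cable and an exit of $R$, so their distance is at least $2r-2\ge r$.
\end{proof}
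\begin{lemma}\label{refine}
There is $A_0$ such that every good placement of area $A>A_0$ can be refined into good placements of area at most $A/2$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{split}. Call a resulting component \emph{outer} if it is incident with an exit of $R$, and \emph{inner} otherwise. After a rotation, the box has width $L$ and height $W$ with $L\ge W$. Divide it into $p$ columns and $q$ rows of congruent \emph{tiles}, where $p$ and $q$ are the least odd integers exceeding $A^{\eps^2}$ and $A^{\eps^3}$, respectively. Let $\beta\ge2$ be an absolute integer constant, specified in the routing step below.

\emph{Placing the components.} Give each outer component the tile at the gate of its exit from $R$. Give each inner component $R_i$ a block of tiles occupying rows $\beta+1,\ldots,q-\beta$ and $p_i$ consecutive columns. Here $p_i$ is the least odd integer with $p_i\ge2\beta+1$ for which the area $A_i$ of the block satisfies
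\begin{equation}\label{area}
A_i(1+2^\gamma A^{-\gamma})\ge|R_i|.
\end{equation}
Then $A_i\le|R_i|+O(A/p)\le2\eta A$. By (G2), and since $1/q=o(A^{-\gamma})$,
\[\sum_ip_i\le\frac{p}{1-2\beta/q}\cdot\frac{1+A^{-\gamma}}{1+2^\gamma A^{-\gamma}}+O(1)=p-\Omega(pA^{-\gamma}).\]
So the number of spare columns tends to infinity with $A$.

Call the first, middle, and last rows and columns of the box and of each block \emph{special}. Line up the blocks with $\beta$ spare columns before each. Then shift them all by a bounded amount so that none of their special columns is within $\beta$ of the middle column of the box. This is possible because only boundedly many shifts are excluded. Now distinct special columns are at least $\beta$ apart, and so are distinct special rows.

\emph{Routing the cables.} Represent the tiles by the lattice points of the rectangle $\Pi=[1,p]\times[1,q]$. Outer components become side midpoints of $\Pi$, and inner components become disjoint rectangles in its interior. The components and cables form a plane tree, and the exits of $R$ meet the boundary in their cyclic order. We can therefore draw the cables as internally disjoint curves in $\Pi$, made of horizontal and vertical segments, that meet the components only at their ends. We can require that the curves leave each rectangle perpendicularly at distinct side midpoints, and that the cyclic order at every component is correct. At an outer component, the direction out of $\Pi$ represents the exit of $R$.

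Such a drawing is carried to any other configuration with the same order of special coordinates by increasing homeomorphisms of the two axes. There are only boundedly many combinatorial types of configuration, and their number does not depend on $\beta$. Fix one drawing of each type, and choose $\beta$ larger than the number of segments in any of them.

Since the special coordinates are at least $\beta$ apart, we may choose the homeomorphisms so that all bends land on lattice points. Each cable $Z$ then has a lattice route with $j$ interior lattice points, where $1\le j\le\beta p$. Split $Z$ into $j$ paths $Z_1,\ldots,Z_j$, each with at least $\lfloor r/j\rfloor$ vertices. Place $Z_1^+,\ldots,Z_j^+$ in the successive tiles of the route, using the gates that face along the route. Each of these pieces has two exits, so cyclic order imposes no condition.

The box and all blocks have odd numbers of rows and columns, so their gates are gates of tiles. Hence we have a refinement.

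\emph{The blocks are good.} A block has height at least $(1-2\beta/q)A^\eps\ge(A/2)^\eps$ and width at least $A^{1/2}/p\ge A^\eps$, giving (G1). Since $A_i\le A/2$, inequality \eqref{area} gives (G2). The exits are $t$-central, and $\alpha^2>0.9$ yields $A_i^{\alpha^2}\le(2\eta)^{0.9}d\le r$. This gives (G3).

\emph{The tiles are good.} A tile has area $A'=A/(pq)=\Theta(A^{1-\eps^2-\eps^3})$. Its width is at least $A^\eps$ and its height is $\Omega(A^{\eps-\eps^3})$, whereas $(A')^\eps=\Theta(A^{\eps-\eps^3-\eps^4})$. This gives (G1). Its piece has $O(t)$ vertices by Lemmas \ref{small} and \ref{split}, and $t=o(A')$ because $\eps^2+\eps^3<\eps/4$. This gives (G2). Finally, its exits are $t$-central and at pairwise distance $\Omega(d/p)$, while (G3) requires distance $d/(pq)^{\alpha^2}$. We have $p=o((pq)^{\alpha^2})$, because
\[(1+\eps)\alpha^2\ge(1+\eps)(1-\eps/2)>1.\qedhere\]
\end{proof}
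\begin{proof}[Proof of Theorem \ref{draw}]
The tree $T$ has no exits, so its placement in $[0,L]\times[0,W]$ is good. Apply Lemma \ref{refine} repeatedly until all areas are at most $A_0$. Each box then has sides between $1$ and $A_0$, and each piece has at most $2A_0$ vertices.

Apply $x\mapsto\lfloor2x\rfloor$ to both coordinates of all corners and gates. The boxes become lattice rectangles of bounded size with disjoint interiors. Each gate remains an interior point of its side, and equal gates remain equal.

Up to translation there are now finitely many possibilities for a piece with its box and gates. Each piece has maximum degree at most $4$, counting exits. It therefore has an order-preserving rectilinear drawing with rational coordinates that meets the boundary of its box only where its exits end at their gates. Fix one such drawing for each possibility.

Two boxes sharing a gate cover a neighborhood of it, so no third box touches that gate. The drawings therefore combine into a crossing-free drawing of $T$, in which each edge uses at most two boxes. Scaling by a common denominator completes the proof.
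\end{proof}

\subsection{Grids and hypercubes}
It remains to turn a drawing of $T$ into an induced copy of $H_K(T)$.
\begin{lemma}\label{induced}
For every $C$ there are $K\ge2$ and $B$ with the following property. Suppose a plane tree $T$ with at least one edge has a lattice drawing in $[0,X]\times[0,Y]$, where $X,Y\ge1$, with edge lengths at most $C$. Then $H_K(T)$ is an induced subgraph of $P_\ell\cart P_w$ whenever $\ell\ge BX$ and $w\ge BY$.
\end{lemma}
\begin{proof}
Scale the drawing by $4$. The points within $\ell_\infty$-distance $1$ of it form a disk bounded by a lattice cycle. For each edge of $T$, choose one of its former unit segments and draw a chord of length $2$ across the disk through its midpoint. This is a lattice drawing of the chord diagram of $T$. Each arc runs beside at most two edges of $T$, so all arcs and chords have length at most an integer $C'$ depending only on $C$.

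Scale again by $\sigma=24C'$, and put $K=\sigma C'$. Each arc or chord has length $\sigma j$ for some $1\le j\le C'$. Replacing a straight subpath of length $2$ with a rectangular detour of height $\sigma/4$ adds $\sigma/2$ to this length. Insert $2(C'-j)$ such detours, spaced $2$ apart, into the middle third of one of its scaled unit segments. They fit because $\sigma/3=8C'$.

Every arc and chord now has length $K$. The detours on a scaled segment are at distance at least $\sigma/12\ge2$ from all other scaled segments and their detours. Hence the lattice points used induce $H_K(T)$, and they lie in a rectangle with sides $O(X)$ and $O(Y)$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{grid}]
Only the lower bound needs proof, and we may assume that $\ell$ is large. Put $\eps=\min\{\delta/3,1/5\}$ and $\alpha=1-\eps/4$. Take $C\ge1$ from Theorem \ref{draw}, and then $K$ and $B\ge1$ from Lemma \ref{induced}. Set $L=\ell/(BC)$, $W=w/(BC)$, and $m=\lfloor LW\rfloor-1$. Then $L\ge W\ge\ell^{2\delta/3}\ge(LW)^\eps$. So the grid has an induced copy of $H_K(T)$ for every $\alpha$-sparse plane tree $T$ with $m$ edges. By Theorem \ref{fold}, its on-line ranking number is at least $c_\alpha m=\Omega(w\ell)$.
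\end{proof}
\begin{proof}[Proof of Corollary \ref{cube}]
Passing to an induced subgraph cannot increase $\orank$. Winding through alternate rows gives an induced path on at least half the vertices of a two-dimensional grid. By induction, the $(d-1)$-dimensional grid of side $N$ has an induced path on $M$ vertices with $(N/2)^{d-1}\le M\le N^{d-1}$. The $d$-dimensional grid thus has an induced $P_N\cart P_M$, to which Theorem \ref{grid} applies.

Evdokimov \cite{E} proved that the $j$-dimensional hypercube has an induced path on $\Omega(2^j)$ vertices. The $d$-dimensional hypercube is the product of hypercubes of dimensions $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$, so it has an induced square grid on $\Omega(2^d)$ vertices.
\end{proof}

\section{Strategies for Presenter and Ranker on minor-closed classes}\label{sec:classes}
We first prove Theorem \ref{dichotomy}(a) and Proposition \ref{sp}. We then give Ranker a strategy for graphs of bounded pathwidth, which yields Theorem \ref{dichotomy}(b).

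\subsection{Strategies for Presenter}
Our strategy on trees uses the growth rule of invasion percolation \cite{WW}: always extend the lightest leaf.
\begin{proof}[Proof of Theorem \ref{dichotomy}(a)]
Let $m=\lfloor(n-1)/4\rfloor$; we may assume $m\ge1$. Presenter reveals $2m+1$ isolated vertices, called \emph{nodes}, and lists them in nondecreasing order of label. The first node is the root of a growing tree. It has weight $\infty$ and is initially the only leaf.

To \emph{expand} a leaf, Presenter attaches the next two nodes of the list below it, each through a new \emph{link} vertex of degree $2$. The weight $\omega(y)$ of an attached node $y$ is the larger of the labels on $y$ and its link. Presenter makes $m$ expansions, always choosing a leaf of least weight. The result is a tree with $4m+1$ vertices, maximum degree at most $3$, and $m+1$ leaves.

Let $z$ be the last node expanded, and let $y$ be a final leaf. We claim that the top of the $y,z$-path is $y$ or its link. Let $x$ be the last expanded node with $\omega(x)>\omega(y)$. The other leaves present when $x$ was chosen had weight at least $\omega(x)$. So none of them is $y$, and none was expanded later. Hence $y$ and $z$ are descendants of $x$, and every node of the $y,z$-path other than $x$ has weight at most $\omega(y)$. Also $f(x)\le f(y)$, since $x$ precedes $y$ in the list. The largest label on the path is therefore $\omega(y)$, which proves the claim.

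These $m+1$ paths contain $z$ and have distinct tops. By Lemma \ref{tops}, Ranker has used at least $m+1\ge n/4$ labels.
\end{proof}
When the graph is fixed, Presenter cannot let Ranker dictate the shape of the tree. Instead he grows many balanced trees and repeatedly keeps those with low labels.
\begin{proof}[Proof of Proposition \ref{sp}]
Let $B_h$ be the complete binary tree of height $h\ge2$, with $m=2^h$ leaves. Take $h+2$ disjoint copies of $B_h$, and join corresponding leaves of the first two copies by paths of length $2$. The resulting graph $G$ has treewidth $2$, maximum degree $3$, and $n=\Theta(hm)$ vertices. Put $\theta=1/(2h+2)$.

Presenter starts with $2m$ isolated vertices. In stage $i$, for $0\le i\le h$, there are $2m/2^i$ live copies of $B_i$. The \emph{score} of a copy is the $\lceil\theta2^i\rceil$th largest label on its leaves. Presenter retires the half of the copies with the largest scores. Let $s_i$ be the least score among them. If $i<h$, he extends each remaining copy by one level.

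One live tree $B$ remains at the end. Choose $j$ with $s_j$ largest. At each depth of $B$, less than a fraction $\theta$ of the labels exceed $s_j$. So at least half the leaves of $B$ are \emph{low}, meaning that their paths to the root have no label above $s_j$.

The trees retired in any one stage form the bottom levels of a copy of $B_h$. Regard $B$ as the first copy in $G$. Put the trees retired in stage $j$ into the second copy, and use the remaining copies for the other stages. At least $\theta m$ leaves of the second copy have label at least $s_j$. By averaging over the automorphisms of $B$, we may assume that at least $\theta m/2$ of them correspond to low leaves.

Presenter now reveals the vertices joining corresponding leaves. For each of the pairs just found, consider the path from the root of $B$ through the low leaf to its partner. Its top is one of its last two vertices. Lemma \ref{tops} gives $\orank(G)\ge\theta m/2=\Omega(n/\log^2n)$.
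\end{proof}

\subsection{A strategy for Ranker}
Robertson and Seymour \cite{RS} proved that the graphs excluding a fixed forest as a minor have bounded pathwidth. It therefore suffices to treat graphs of pathwidth at most a fixed $p\ge1$. Recall that pathwidth does not increase under taking minors, and that a simple graph $G$ of pathwidth at most $p$ has at most $p|G|$ edges.

Ranker will cut a few edges as they arrive, so that the other edges form small components. The following lemma will bound the cost of cutting at a fixed depth.
\begin{lemma}\label{depth}
Let $b$ and $z$ be positive integers, and define $h_0=1$ and $h_i=z(4bh_{i-1})^i$. Let $T$ be a rooted tree of pathwidth at most $i$ in which each vertex has at most $b$ children.
\begin{enumerate}
\item[(i)] For every integer $h\ge1$, at most $(4bh)^i$ vertices have depth less than $h$.
\item[(ii)] For every integer $h\ge h_i$, at most $i|T|/z$ vertices have depth $h$.
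\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=0$ the tree is a single vertex. For $i\ge1$, take a path decomposition of width at most $i$ with nonempty bags. Let $U$ be the union of paths from the root to a vertex of the first bag and to a vertex of the last bag. Then $U$ meets every bag, so the components of $T-V(U)$ have pathwidth at most $i-1$. At each depth there are at most two vertices of $U$ and at most $2b$ roots of these components. Thus at most $2h+2bh(4bh)^{i-1}\le(4bh)^i$ vertices have depth less than $h$.

For (ii), we may assume that some vertex has depth $h$, so $|T|\ge h_i$. Components rooted at depth at most $h-h_{i-1}$ contribute at most $(i-1)|T|/z$ vertices of depth $h$. By (i), the other components and $U$ contribute at most
\[2bh_{i-1}(4bh_{i-1})^{i-1}+2\le h_i/z\le|T|/z.\qedhere\]
\end{proof}
The basic procedure receives the edges of a loopless multigraph $H$ one at a time. Assume that $H$ has at most $n$ vertices, pathwidth at most $p$, and maximum degree at most an integer $\Delta\ge2$. The procedure \emph{keeps}, \emph{cuts}, or \emph{passes} each edge.

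It maintains a partition of the vertices into \emph{blocks}. Each block is either \emph{free} or belongs to a \emph{cell}, which is a rooted tree of blocks. Every vertex starts as a free block. Put $s=p\Delta^6$, and let $D$ be the number $h_p$ of Lemma \ref{depth} for $b=2s\Delta$ and $z=ps\Delta^2$.
\begin{algorithm}\label{filter}
Treat each arriving edge as the table prescribes.
\end{algorithm}
\begin{center}
\begin{tabular}{|p{5cm}|p{9cm}|}\hline
\textbf{Ends of the edge}&\textbf{Action}\\\hline
(I) In the same free block or the same cell&Keep the edge.\\\hline
(II) In different free blocks&Keep the edge and merge the blocks. If the merged block has at least $s$ vertices, make it the root of a new cell.\\\hline
(III) In a block $B$ of a cell and in a free block $F$&If $B$ has depth less than $D$, keep the edge and add $F$ to the cell as a child of $B$. Otherwise cut the edge.\\\hline
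(IV) In different cells&If fewer than $\Delta^5$ edges between these cells have been cut by this rule, cut the edge. Otherwise pass it.\\\hline
\end{tabular}
\end{center}
Blocks and cells are connected by kept edges. Cells never merge, and a block does not change after joining a cell. The cells and passed edges therefore form a loopless multigraph $H'$ that is itself revealed on-line and is a minor of $H$.
\begin{lemma}\label{onelevel}
Algorithm \ref{filter} cuts at most $2n/\Delta$ edges. There is an integer $c$, depending only on $p$, such that every block and cell has at most $\Delta^{c-1}$ vertices. If cells $X$ and $Y$ are adjacent in $H'$, then $H[X\cup Y]$ has a cycle of length at least $6$.
\end{lemma}
\begin{proof}
Root blocks have fewer than $2s$ vertices, and other blocks have fewer than $s$. The tree of blocks of a cell is a minor of $H$ in which each block has at most $b$ children. By Lemma \ref{depth}(i), a cell has at most $2s(4b(D+1))^p$ vertices, which is polynomial in $\Delta$.

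By Lemma \ref{depth}(ii), at most $pn/z=n/(s\Delta^2)$ blocks in all have depth $D$. Each is incident with at most $s\Delta$ edges, so rule (III) cuts at most $n/\Delta$ edges. There are at most $n/s$ cells, and hence at most $pn/s$ adjacent pairs of cells. So rule (IV) cuts at most $\Delta^5pn/s=n/\Delta$ edges.

Finally, cells $X$ and $Y$ that are adjacent in $H'$ are joined by more than $\Delta^5$ edges of $H$. Let $xy$ be one of them, with $x\in X$. Fewer than $\Delta^4$ vertices lie within distance $3$ of $x$. So another of these edges has its end in $X$ at distance at least $4$ from $x$. The two edges, together with paths in $X$ and $Y$, form the required cycle.
\end{proof}
Now let $G$ have at most $n$ vertices, pathwidth at most $p$, and maximum degree at most $\Delta$. Put $H_0=G$. Run Algorithm \ref{filter} on $H_j$ with degree bound $\Delta_j=\Delta^{c^j}$, and let $H_{j+1}=H_j'$. A passed edge goes immediately to the next run. By Lemma \ref{onelevel}, $H_{j+1}$ does have maximum degree at most $\Delta_{j+1}$.

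The process stops because each level forces larger pathwidth. We adapt the familiar three-branch argument for trees; see \cite{EST}.
\begin{lemma}\label{stop}
The multigraph $H_p$ has no edges.
\end{lemma}
\begin{proof}
The vertices of $H_j$ represent disjoint connected vertex sets of $G$. For an edge $e$ of $H_j$, let $G_e$ be the connected subgraph of $G$ induced by the two sets at its ends. We show by induction that $G_e$ has pathwidth at least $j+1$. This is clear for $j=0$.

Let $e=XY$ be an edge of $H_{j+1}$. By Lemma \ref{onelevel}, some cycle of $H_j[X\cup Y]$ contains three disjoint edges $e_1,e_2,e_3$. Suppose $G_e$ has a path decomposition with bags of size at most $j+2$. Each $G_{e_i}$ has pathwidth at least $j+1$, so it contains an entire bag of size $j+2$. Say the bag in $G_{e_2}$ lies between the other two. Then deleting $G_{e_2}$ from $G_e$ separates $G_{e_1}$ from $G_{e_3}$. But the rest of the cycle connects them, a contradiction.
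\end{proof}
\begin{proof}[Proof of Theorem \ref{dichotomy}(b)]
Let $\Delta\ge\max\{k,2\}$ be an integer. When a vertex arrives, Ranker feeds its edges to earlier vertices into the runs above. By Lemma \ref{stop}, each edge is immediately kept or cut by one of the first $p$ runs. At most $2pn/\Delta$ edges are cut in all.

Consider the edges of $H_j$ that are kept by some run. Each component they form is either a free block, or the union of the cells in such a component of $H_{j+1}$. So every component of kept edges in $G$ has at most $\Delta_1\cdots\Delta_p=\Delta^{g}$ vertices, where $g$ depends only on $p$.

If one of the edges arriving with $v$ is cut, Ranker gives $v$ the least unused label above $\Delta^{g}$. Otherwise he labels $v$ with the current order of its component of kept edges.

A path containing a label above $\Delta^{g}$ has a unique largest label, since these labels are never repeated. Any other path consists of kept edges. When its last vertex arrived, the component of that vertex strictly contained each component used to label another vertex of the path. So the last vertex is the unique top, and the labeling is a ranking. Hence
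\[\orank(\mathcal C_{n,k})\le\Delta^{g}+2pn/\Delta.\]

Put $a=(g+1)/(g+2)$. If $k\le n^{1/(g+1)}$, then $\Delta=\max\{2,\lceil n^{1/(g+1)}\rceil\}$ gives $\orank(\mathcal C_{n,k})=O(n^{g/(g+1)})=O(n^a)$. Otherwise $n\le(kn)^a$, and distinct labels suffice.
\end{proof}

\end{document}
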